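\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\def\BC{\mathbb C}
\def\BZ{\mathbb Z}
\def\BT{\mathbb T}
\def\fg{\mathfrak g}
\def\la{\langle}
\def\ra{\rangle}
\def\ve{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\allowdisplaybreaks
\title[The vanishing identity of adjoint Reidemeister torsions]{The vanishing identity of adjoint Reidemeister torsions: once-punctured torus bundles and a counterexample}
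\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gang, Kim and Yoon conjectured that the reciprocals of the adjoint Reidemeister torsions of a one-cusped hyperbolic $3$-manifold add up to zero on a generic level set of the trace function of any slope. We prove this identity for all hyperbolic once-punctured torus bundles and all slopes. We also show that the conjecture is false in general. The counterexample is an explicit hyperbolic knot in $S^3$ for which the sum is a rational function with a pole. The same knot disproves the genus zero case of their integrality conjecture.
\end{abstract}

\maketitle

\section{Introduction}
D.~Gang, S.~Kim and S.~Yoon~\cite{GKY} derived the following prediction from the 3D--3D correspondence. We write $\tr_\gamma$ for the trace function of a slope $\gamma$ and $\BT_{M,\gamma}(\rho)$ for the adjoint Reidemeister torsion.

\begin{conjecture*}[{\cite[Conjecture 1.1]{GKY}}]
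Let $M$ be a compact $3$-manifold with hyperbolic interior whose boundary is a torus. Assume that all components of the variety of irreducible $\SL_2(\BC)$-characters of $\pi_1(M)$ are one-dimensional. Then every slope $\gamma$ satisfies
\[\sum_{[\rho]\in\tr_\gamma^{-1}(z)}\frac{1}{\BT_{M,\gamma}(\rho)}=0\quad\text{for generic } z\in\BC.\]
\end{conjecture*}

This vanishing identity was proved for the figure eight knot in~\cite{GKY}. Yoon proved it for hyperbolic twist knots~\cite{Yoon} and, with the meridian as the slope, for hyperbolic two-bridge knots~\cite{Yoon2}. Porti and Yoon~\cite{PY} gave a version for connected sums. The work closest to ours is that of Tran and Yamaguchi~\cite{TY}. They proved the identity for the hyperbolic once-punctured torus bundles of tunnel number one, a one-parameter family whose character varieties are explicitly known. Gang, Kim and Yoon also conjectured that suitably normalized sums of the $(g-1)$-st powers of the torsions are integer polynomials in $z$ for all $g\ge0$; see~\cite[Section~3]{GKY}. This integrality conjecture has recently been treated for torus knots~\cite{TeY} and twist knots~\cite{TTY}.

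Our first result removes the assumption on the tunnel number from the main theorem of~\cite{TY}.

\begin{theorem*}[Theorem~\ref{thm:bundle}]
The vanishing identity holds for every hyperbolic once-punctured torus bundle and every slope.
\end{theorem*}

Our second result settles the general conjecture in the negative.

\begin{theorem*}[Theorem~\ref{thm:knot}]
There is a hyperbolic knot in $S^3$, given by a diagram with twelve crossings, whose exterior $M$ and meridian $\mu$ have the following properties. All components of the variety of irreducible characters are one-dimensional. For generic $z$ every term of
\[\sum_{[\rho]\in\tr_\mu^{-1}(z)}\frac{1}{\BT_{M,\mu}(\rho)}\]
is defined, and the sum is a rational function of $z$ with a simple pole at $z=\sqrt{2+\sqrt5}$.
\end{theorem*}

\begin{corollary*}[Corollary~\ref{cor:false}]
The vanishing conjecture and the case $g=0$ of the integrality conjecture are false, even for hyperbolic knots in $S^3$.
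\end{corollary*}

The use of residues in this problem goes back to~\cite{GKY}. We regard the torsion as a differential form, following March\'e~\cite{Marche} and B\'enard~\cite{Benard}, and show that its residues cancel at each irreducible character. Thus only ideal points and reducible characters can obstruct the identity. For torus bundles we control the ideal points by a non-archimedean version of Bowditch's arguments on Markoff maps~\cite{Bowditch}. It produces edge paths in the Farey graph like those of Floyd and Hatcher~\cite{FH}. For our knot the pole occurs where the restriction to a Conway sphere becomes reducible. Degenerations of this kind are familiar from the study of mutation; see~\cite{Tillmann}. We do not know whether the conjecture holds for all manifolds without closed essential surfaces.

\section{Preliminaries}
\subsection{Review on character varieties}\label{subsec:char}
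We denote by $X(N)$ the quasi-affine variety of irreducible $\SL_2(\BC)$-characters of $\pi_1(N)$. If $\dim X(N)\le1$, taking its closure adds finitely many points and does not affect generic level sets. We use the following standard facts; see~\cite{CS,Goldman}.

For $A,B\in\SL_2(\BC)$ and $\alpha,\beta\in\BC$ we have
\begin{equation}\label{eq:CH}
\begin{gathered}
A+A^{-1}=\tr A,\qquad ABA=\tr(AB)A-B^{-1},\\
\det(\alpha A-\beta B)=\alpha^2+\beta^2-\alpha\beta\tr(AB^{-1}).
\end{gathered}
\end{equation}
The traces $(x_1,x_2,x_3)=(\tr A,\tr B,\tr AB)$ identify the set of all characters of the free group of rank two with $\BC^3$. The representations with a given character form a set of dimension three. Put
\[\kappa=x_1^2+x_2^2+x_3^2-x_1x_2x_3=\tr[A,B]+2.\]
The pair $A,B$ is reducible if and only if $\kappa=4$. When $\tr A=\tr B=z$, this means $\tr AB\in\{2,z^2-2\}$, or equivalently $\tr AB^{-1}\in\{2,z^2-2\}$.

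For three matrices $A_1,A_2,A_3$, the six traces $t_i=\tr A_i$ and $t_{ij}=\tr A_iA_j$ $(i<j)$ can be prescribed arbitrarily. The character is then determined by $t_{123}=\tr A_1A_2A_3$, which may be either root of the monic quadratic equation given by
\begin{equation}\label{eq:Fricke}
\begin{aligned}
t_{123}+t_{132}&=t_1t_{23}+t_2t_{13}+t_3t_{12}-t_1t_2t_3,\\
t_{123}\,t_{132}&=\textstyle\sum t_i^2+\sum t_{ij}^2-\sum t_it_jt_{ij}+t_{12}t_{13}t_{23}-4.
\end{aligned}
\end{equation}

\subsection{The adjoint Reidemeister torsion and the torsion form}
Let $\fg=\mathfrak{sl}_2(\BC)$ and fix a volume form on it. All cohomology groups have coefficients in $\fg$ twisted by the adjoint action of a representation $\rho$. Suppose that $N$ is simple homotopy equivalent to the $2$-complex of a presentation with $n$ generators and $k$ relators, and that $\rho$ is irreducible. The cochain complex is $\fg\to\fg^n\to\fg^k$. Here $\fg^n$ is the tangent space of $\SL_2(\BC)^n$ at $\rho$, the first map is injective, and the second map $\delta$ is the derivative of the relators. Let $\Omega$ be the induced volume form on $\fg^n/\fg$. Take a basis $\mathbf h$ of $H^1(N)\subset\fg^n/\fg$, extend it to a basis $(\mathbf h,\mathbf b)$ of $\fg^n/\fg$, and take cochains $\mathbf k$ representing a basis of $H^2(N)$. The torsion is
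\begin{equation}\label{eq:tau}
\tau(N;\mathbf h,\mathbf k)=\frac{\vol(\delta\mathbf b,\mathbf k)}{\Omega(\mathbf h,\mathbf b)}.
\end{equation}

From now on $M$ is a compact oriented aspherical $3$-manifold whose boundary is a torus, so that $k=n-1$. A slope $\gamma$ is a primitive element of $\pi_1(\partial M)$. Define a linear form on $H^2(M)$ by
\[\ve_\gamma(\mathbf k)=\tr\big(\mathbf k([\partial M])\,\rho(\gamma)\big).\]
An irreducible $\rho$ with $\tr\rho(\gamma)\ne\pm2$ is called \emph{$\gamma$-regular} if $d\tr_\gamma\colon H^1(M)\to\BC$ is an isomorphism. Then $\ve_\gamma$ is an isomorphism too, and
\[\BT_{M,\gamma}(\rho)=\tau(M;\mathbf h,\mathbf k)\quad\text{where}\quad d\tr_\gamma(\mathbf h)=\ve_\gamma(\mathbf k)=1.\]
This is the definition of~\cite{Porti,GKY} written in cohomology, with the traceless part of $\rho(\gamma)$ as the invariant vector. The sign refinement multiplies it by a sign independent of $\rho$, which we suppress.

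We call a one-dimensional component of $X(M)$ a \emph{reduced curve} if $\dim H^1(M)=1$ at its generic point. On a reduced curve the formula
\[\omega_\gamma(\mathbf h)=\frac{\ve_\gamma(\mathbf k)}{\tau(M;\mathbf h,\mathbf k)}\]
defines a rational $1$-form, since the right side is linear in $\mathbf h$ and independent of $\mathbf k$. It is a variant of the torsion form of~\cite{Marche,Benard}, and it makes sense even if $\tr_\gamma$ is constant. If $\tr_\gamma$ is non-constant, then generic points of the curve are $\gamma$-regular and $\omega_\gamma=d\tr_\gamma/\BT_{M,\gamma}$.

Let $Y$ be the smooth projective model of a union of reduced curves on each of which $\tr_\gamma$ is non-constant. Let $S_Y(z)$ be the sum of $1/\BT_{M,\gamma}$ over the points of $Y$ with $\tr_\gamma=z$. Then $S_Y(z)\,dz$ is the push-forward of $\omega_\gamma$ by $\tr_\gamma$. Hence $S_Y$ is a rational function, and for $z_0\in\BC$ and $j\ge0$ we have
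\begin{equation}\label{eq:push}
\Res_{z_0}(z-z_0)^jS_Y(z)\,dz=\sum_{P\in Y,\ \tr_\gamma(P)=z_0}\Res_P(\tr_\gamma-z_0)^j\omega_\gamma .
\end{equation}

\subsection{Porti's formula for once-punctured torus bundles}\label{subsec:Porti}
Let $M$ be an oriented bundle over the circle whose fiber $T$ is a once-punctured torus. It is hyperbolic if and only if the matrix $A\in\SL_2(\BZ)$ of its monodromy satisfies $|\tr A|>2$. Put $\lambda=\partial T$ and choose $\mu$ so that $\mu,\lambda$ generate $\pi_1(\partial M)$.

The monodromy induces a polynomial automorphism $\Phi$ of the space $\BC^3$ of characters of $\pi_1(T)$. It is a composition of the maps $(x_3,x_2,x_2x_3-x_1)$ and $(x_1,x_3,x_1x_3-x_2)$ and their inverses. Hence it preserves $\kappa=\tr_\lambda+2$ and has Jacobian determinant $1$. Restriction to the fiber gives a map $\res\colon X(M)\to\Fix(\Phi)$. Set
\[J=3-\tr d\Phi .\]
At a fixed point with $d\kappa\ne0$, the eigenvalues of $d\Phi$ on $\ker d\kappa$ have the form $\nu^{\pm1}$, and $J=2-\nu-\nu^{-1}$.

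Suppose that $\rho$ is irreducible on $\pi_1(T)$, that $\tr\rho(\lambda)\ne\pm2$, and that $J\neq0$ at $\res[\rho]$. The Wang sequence gives $H^1(M)=\ker(d\Phi-1)$, so $\rho$ is $\lambda$-regular. By~\cite[Section~4.5]{Porti} (see also~\cite{Dubois,TY}), we have
\begin{equation}\label{eq:Porti}
\BT_{M,\lambda}(\rho)=J(\res[\rho]).
\end{equation}

\section{Residues at irreducible characters}
The form $\omega_\gamma$ can have poles over singular points of $X(M)$. We show that they never contribute to~\eqref{eq:push}. The cancellation between two components computed in~\cite{TY} is an instance of this.

\begin{proposition}\label{prop:res}
Let $\chi\in X(M)$ and suppose that all components through $\chi$ are reduced curves. For any holomorphic function $f$ near $\chi$,
\[\sum_P\Res_P(f\omega_\gamma)=0,\]
where $P$ runs over the points of the normalization of $X(M)$ lying over $\chi$.
\end{proposition}

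\begin{proof}
Let $r_1,\dots,r_{n-1}$ be the relators, put $N=3n-3$, and let $\rho\in\SL_2(\BC)^n$ represent $\chi$. The group $\mathrm{PSL}_2(\BC)$ acts freely and properly on irreducible representations. Choose a small $N$-dimensional submanifold $W$ through $\rho$ transverse to the orbits. It carries the volume form $\Omega$. The matrices $R_j=2(r_j-1)(r_j+1)^{-1}$ are traceless and define a map
\[\varphi=(\varphi_1,\dots,\varphi_N)\colon W\to\fg^{n-1}=\BC^N.\]
Its zero set $X$ is identified with a neighborhood of $\chi$ in $X(M)$, and $d\varphi=\delta$ along $X$.

The boundary torus gives a relation among the $\varphi_i$. Let $\gamma,\gamma'$ generate $\pi_1(\partial M)$. In the free group we can write
\[C:=\gamma'\gamma\gamma'^{-1}\gamma^{-1}=\prod_k u_kr_{j_k}^{\pm1}u_k^{-1}.\]
If $C_k$ denotes the product of the first $k$ factors, then on $W$ we have
\[0=\tr\big((C-1)\gamma\big)=\sum_k\pm\tr\Big(C_{k-1}u_k\frac{r_{j_k}^{\pm1}+1}{2}R_{j_k}u_k^{-1}\gamma\Big).\]
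This identity has the form $\sum_i\ve_i\varphi_i=0$ with holomorphic $\ve_i$. On $X$ we have $C_k=r_j=1$, so the covector $(\ve_1,\dots,\ve_N)$ represents $\ve_\gamma$ there.

Make a generic unimodular linear change of coordinates in $\BC^N$ and set $Z=\{\varphi_1=\dots=\varphi_{N-1}=0\}$. The set $Z\setminus X$ is a generic fiber of $[\varphi]\colon W\setminus X\to\mathbb P^{N-1}$, so $Z$ is a curve. Since $d\varphi$ has rank $N-1$ at generic points of $X$, the forms $d\varphi_1,\dots,d\varphi_{N-1}$ are independent at those points. Taking the last coordinate vector for $\mathbf k$ in~\eqref{eq:tau}, we obtain, up to a fixed sign,
\[\omega_\gamma=\frac{\ve_N\,\Omega}{d\varphi_1\wedge\dots\wedge d\varphi_{N-1}}\quad\text{on } X.\]

Extend $f$ to $W$, and choose a function $t$ on $W$ such that $\rho$ is an isolated point of $Z\cap\{t=0\}$. For small $c$, let $I(c)$ be the sum of the Grothendieck residues of
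\[\frac{f\ve_N\,\Omega}{\varphi_1\cdots\varphi_{N-1}(t-c)}\]
at the points of $Z\cap\{t=c\}$ near $\rho$. By the principle of continuity~\cite[Chapter~5, Section~1]{GH}, $I(c)$ is an integral over a fixed cycle and is holomorphic at $c=0$. A point of $Z\setminus X$ contributes nothing. Indeed $\varphi_N$ is invertible there, so $\ve_N$ lies in the ideal $(\varphi_1,\dots,\varphi_{N-1})$. For $c\ne0$, a point of $X$ contributes the value of $f\omega_\gamma/dt$, up to a fixed sign. Thus the push-forward of $f\omega_\gamma$ by $t$ is holomorphic at $0$. Its residue at $0$ is the sum in the statement.
\end{proof}

\section{Adjoint Reidemeister torsion of torus bundles}
We keep the notation of Subsection~\ref{subsec:Porti} and assume $|\tr A|>2$. We study $J$ at the points to which Proposition~\ref{prop:res} does not apply.

\subsection{Reducible characters of the fiber}
\begin{lemma}\label{lem:red}
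The function $J$ does not vanish at any fixed point of $\Phi$ with $\kappa=4$.
\end{lemma}
\begin{proof}
The surface $\kappa=4$ is the quotient of $\mathrm{Hom}(\pi_1(T),\BC^*)=(\BC^*)^2$ by inversion. In logarithmic coordinates the monodromy acts on $(\BC^*)^2$ by the transpose of $A$. At a smooth fixed point of the surface, $d\Phi$ therefore has trace $\pm\tr A$ on $\ker d\kappa$, and $J=2\mp\tr A\ne0$. At each of the four singular points, the cotangent space of $\BC^3$ is that of the surface, which is the space of quadratic forms in the logarithmic coordinates. If such a point is fixed, then $\tr d\Phi=(\tr A)^2-1$ and $J=4-(\tr A)^2\ne0$.
\end{proof}

\subsection{Ideal points}
An ideal point of an affine curve is a point of its smooth projective model at which some coordinate has a pole.

\begin{proposition}\label{prop:ideal}
Both $\kappa$ and $J$ have a pole at every ideal point of every curve in $\Fix(\Phi)$.
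\end{proposition}

\begin{proof}
The ideal point gives a fixed point $P$ of $\Phi$ with coordinates in $\BC((t))$, not all in $\BC[[t]]$. Let $|\cdot|$ be the $t$-adic absolute value.

The vertices $v$ of the Farey triangulation are the essential simple closed curves in $T$. Let $x_v$ be the trace function of $v$, which we evaluate at $P$. Then $x_{Av}=x_v$. The traces at the vertices of any triangle are polynomial coordinates on $\BC^3$, in which $\kappa$ has its usual form. If $(w,v,v')$ and $(w',v,v')$ are adjacent triangles, then
\begin{equation}\label{eq:edge}
x_w+x_{w'}=x_vx_{v'}.
\end{equation}
Call $v$ \emph{small} if $|x_v|\le1$ and \emph{large} otherwise. No triangle has three small vertices, since otherwise all traces would lie in $\BC[[t]]$.

\smallskip
\emph{Step 1: growth.} Suppose that $v,v'$ are large and $|x_w|\le\max(|x_v|,|x_{v'}|)$. By~\eqref{eq:edge} we have $|x_{w'}|=|x_v||x_{v'}|>\max(|x_v|,|x_{v'}|)$. So the same hypothesis holds for the other two edges of the triangle $(w',v,v')$. By induction, every vertex $w''$ separated from $w$ by the edge $vv'$ satisfies $|x_{w''}|>|x_w|$.

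\smallskip
\emph{Step 2: a periodic path of small vertices.} Let $\Delta_j$ $(j\in\BZ)$ be the triangles crossed by the axis of $A$, numbered in the direction of translation. Their vertices fall into finitely many $A$-orbits, and each vertex $w$ belongs to a last triangle $\Delta_{j(w)}=(w,v,v')$. Suppose that $w$ is small, or that it minimizes $|x_w|$ among the vertices of the $\Delta_j$. Then $v$ or $v'$ is small. Otherwise Step~1 would give $|x_{A^kw}|>|x_w|$ for large $k$.

Thus small vertices exist. For each small $w$, the triangle $\Delta_{j(w)}$ has exactly one other small vertex $w^+$, and $j(w^+)>j(w)$. The map $w\mapsto w^+$ commutes with $A$. By iterating it we find an edge path $v_0,v_1,v_2,\dots$ of distinct small vertices such that $v_{i+L}=A^kv_i$ for some $k,L\ge1$. If $w$ is the third vertex of a triangle containing an edge of this path, then $w$ is large and
\[|\kappa|=|x_w|^2>1.\]

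\smallskip
\emph{Step 3: the derivative.} Write $y_i=x_{v_i}$. Going around $v_i$, we meet consecutive neighbors $v_{i-1}=w_0,w_1,\dots,w_n=v_{i+1}$ for some $n\ge1$. Put $x=x_{w_1}$, so that $|x|=|\kappa|^{1/2}$. Let $f_n$ be the Chebyshev polynomials given by $f_0=0$, $f_1=1$ and $f_{n+1}(y)=yf_n(y)-f_{n-1}(y)$. Equation~\eqref{eq:edge} gives the identity of functions
\begin{equation}\label{eq:cheb}
y_{i+1}=f_n(y_i)\,x-f_{n-1}(y_i)\,y_{i-1}.
\end{equation}
Hence $|f_n(y_i)|<1$ at $P$. The roots $2\cos(j\pi/n)$ of $f_n$ are simple, so $|f_n'(y_i)|=1$.

On the plane $\ker d\kappa$ at $P$ we have
\[(2x-y_{i-1}y_i)\,dx=(xy_i-2y_{i-1})\,dy_{i-1}+(xy_{i-1}-2y_i)\,dy_i .\]
Since $|2x-y_{i-1}y_i|=|x|$, the forms $dy_{i-1},dy_i$ are a basis of the dual plane, and $dx$ is a combination of them with coefficients in $\BC[[t]]$. Differentiating~\eqref{eq:cheb}, we get
\[dy_{i+1}=\alpha_i\,dy_i+\beta_i\,dy_{i-1},\qquad|\alpha_i|=|\kappa|^{1/2},\quad|\beta_i|\le1.\]
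The pull-back by $\Phi^k$ sends $(dy_0,dy_1)$ to $(dy_L,dy_{L+1})$. Its matrix is the product of the matrices $\left[\begin{smallmatrix}0&1\\ \beta_i&\alpha_i\end{smallmatrix}\right]$ for $1\le i\le L$. After division by $\alpha_i$, each factor is congruent to $\left[\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right]$ modulo $t$. Therefore $|\nu^k+\nu^{-k}|=|\kappa|^{L/2}>1$. As $\nu^k+\nu^{-k}$ is an integer polynomial in $J=2-\nu-\nu^{-1}$, we conclude that $|J|>1$.
\end{proof}

\section{Checking the conjecture for torus bundles}
\begin{theorem}\label{thm:bundle}
Let $M$ be a hyperbolic once-punctured torus bundle and let $\gamma$ be any slope. For generic $z\in\BC$, the set $\tr_\gamma^{-1}(z)\subset X(M)$ is finite, its points are $\gamma$-regular, and
\[\sum_{[\rho]\in\tr_\gamma^{-1}(z)}\frac1{\BT_{M,\gamma}(\rho)}=0.\]
\end{theorem}

\begin{proof}
The map $\res$ has finite fibers. Indeed, if $\rho$ is irreducible on $\pi_1(T)$, then $\rho(\mu)$ is determined up to sign by Schur's lemma. If $\rho$ is irreducible but reducible on the normal subgroup $\pi_1(T)$, then this subgroup has exactly two invariant lines and $\rho(\mu)$ exchanges them. This determines $\rho(\mu)$ up to diagonal conjugation.

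By Proposition~\ref{prop:ideal}, $\kappa$ and $J$ are non-constant on every curve in $\Fix(\Phi)$. Hence $\Fix(\Phi)$ and $X(M)$ have dimension at most one. Moreover the generic point of each curve in $X(M)$ is $\lambda$-regular, so all these curves are reduced. This proves the first two assertions.

Let $Y$ be the smooth projective model of the union of all curves in $X(M)$. Call $P\in Y$ \emph{ordinary} if $\res(P)$ is a point of $\BC^3$ with $\kappa\ne4$, and \emph{special} otherwise.

An ordinary point lies over a point of $X(M)$. To see this, approach it by representations $\rho_i$ whose restrictions to $\pi_1(T)$ converge to an irreducible representation. If $\rho_i(\mu)$ were unbounded, a rescaled limit would be a matrix of rank one intertwining two irreducible representations, which is impossible. Clearly all points of $Y$ over the same point of $X(M)$ are then ordinary.

Let $P$ be special. On a branched cover of a neighborhood of $P$, let $\ell$ and $\xi$ be the eigenvalues of $\rho(\lambda)$ and $\rho(\gamma)$ on a common eigenvector. They are meromorphic functions. The traceless parts of $\rho(\gamma)$ and $\rho(\lambda)$ are in the ratio $(\xi-\xi^{-1}):(\ell-\ell^{-1})$, and so are $\omega_\gamma$ and $\omega_\lambda$. By~\eqref{eq:Porti},
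\[\omega_\gamma=(\xi-\xi^{-1})\,\omega,\qquad\omega=\frac{1}{J}\frac{d\ell}{\ell}.\]
The form $\omega$ is holomorphic at $P$. If $\res(P)$ is an ideal point, this is because $J$ has a pole while $d\ell/\ell$ has at most a simple pole. Otherwise $\ell(P)=1$, and $J(P)\ne0$ by Lemma~\ref{lem:red}. We draw two conclusions for special $P$.
\begin{enumerate}
\item If $\tr_\gamma(P)$ is finite, then $\omega_\gamma$ is holomorphic at $P$.
\item If $\tr_\gamma(P)=\infty$, then $1/\BT_{M,\gamma}=\omega/(d\xi/\xi)$ vanishes at $P$.
\end{enumerate}

Let $S(z)$ be the sum in the theorem. Fix $z_0\in\BC$ and $j\ge0$. By~(1) and Proposition~\ref{prop:res}, the residues of $(\tr_\gamma-z_0)^j\omega_\gamma$ at the points of $Y$ with $\tr_\gamma=z_0$ add up to zero. A component of $Y$ on which $\tr_\gamma$ is identically $z_0$ contributes zero by the residue theorem. Applying~\eqref{eq:push} to the components on which $\tr_\gamma$ is non-constant, we see that $S$ has no pole at $z_0$. Thus $S$ is a polynomial. All poles of $\tr_\gamma$ are special, so $S(z)\to0$ as $z\to\infty$ by~(2). Hence $S=0$.
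\end{proof}

\section{A hyperbolic knot exterior}
\subsection{The knot and its fundamental group}
For $n=2,3$, let $U_n$ be the following tangle with two endpoints at the top and two at the bottom. Reading downwards, create a local maximum between two vertical strands, apply the $4$-braid $\sigma_1^3\sigma_3^{-n}$, and join the two middle strands by a local minimum. Thus $U_n$ is the sum of the rational tangles $1/3$ and $-1/n$, up to mirror image. Our convention is that $\sigma_i$ replaces the adjacent Wirtinger meridians $(x,x')$ by $(xx'x^{-1},x)$.

Stack $U_2$, $U_3$ and the $2$-braid $\sigma_1$ from top to bottom, and close the diagram as one closes a braid. Call the result $K$. Let $K'$ be obtained in the same way with $U_3$ replaced by the trivial $2$-braid $U_0$. The strings of $U_2$ join each top endpoint to the bottom endpoint below it, whereas one string of $U_3$ joins the two top endpoints. So $K$ and $K'$ are knots, and the diagram of $K$ has twelve crossings. We denote their exteriors by $M$ and $M'$.

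\begin{theorem}\label{thm:knot}
The knot $K$ is hyperbolic, and every component of $X(M)$ has dimension one. For generic $z$ all points of $\tr_\mu^{-1}(z)$ are $\mu$-regular. The rational function
\[S(z)=\sum_{[\rho]\in\tr_\mu^{-1}(z)}\frac1{\BT_{M,\mu}(\rho)}\]
has a simple pole at $z_0=\sqrt{2+\sqrt5}$.
\end{theorem}

The proof occupies the rest of this section.

\begin{lemma}\label{lem:hyp}
The knot $K$ is hyperbolic.
\end{lemma}
\begin{proof}
The double branched covers of $U_2$ and $U_3$ are Seifert fibered over a disk with two exceptional fibers. Hence the double branched cover of $K$ is irreducible and contains an incompressible torus. In particular the arborescent knot $K$ is prime. By the theorem of Bonahon and Siebenmann~\cite[Theorem~1.5]{FG}, the non-hyperbolic prime arborescent knots are, up to mirror image, the torus knots of types $(2,n)$, $(3,4)$ and $(3,5)$. Their double branched covers have finite fundamental groups, so $K$ is none of them.
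\end{proof}

The sphere around $U_3$ meets $M$ in a four-holed sphere $\Sigma$. It gives decompositions $M=E_2\cup_\Sigma E_3$ and $M'=E_2\cup_\Sigma E_0$, where $E_n$ is homeomorphic to the exterior of $U_n$.

Label the four meridians below the maximum of $U_2$ by $(a_0,b_0,b_0^{-1},d_0^{-1})$, and put $p=a_0b_0$. The minimum imposes the relation $pa_0p^{-1}=d_0b_0d_0^{-1}$. With $g=d_0^{-1}p$ it reads $b_0=ga_0g^{-1}$. So $\pi_1(E_2)$ is free on $g$ and $e=a_0g^{-1}$, and
\[a_0=eg,\qquad b_0=ge,\qquad p=eg^2e,\qquad d_0=pg^{-1}.\]
The meridians $(a,d^{-1})$ at the bottom of $U_2$ are given by
\[a=p^2a_0^{-1}p^{-1},\qquad ad^{-1}=a_0d_0^{-1}=(eg^2)e^{-1}(eg^2)^{-1}.\]
Label the meridians below the maximum of $U_3$ by $(a,b,b^{-1},d^{-1})$. Then
\[\pi_1(E_3)=\la a,b,d\mid w_a=w_d\ra,\qquad w_a=abab^{-1}a^{-1},\quad w_d=dbdb^{-1}d^{-1}.\]
Write $w=w_a=w_d$ and $c=bw^{-1}$. The meridians at the bottom of $U_3$ are $(ac,(dc)^{-1})$, and $\pi_1(\Sigma)$ is generated by $a,d,c$. The product of the two meridians is the same above and below each tangle. So the last crossing and the closure impose the single relation $ac=d_0^{-1}$. Hence
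\[\pi_1(M)=\la e,g,b\mid w_a=w_d,\ c^{-1}=d_0a\ra,\qquad\pi_1(M')=\la e,g\mid d_0a=1\ra.\]
The element $d_0a$ is conjugate to $p^2(geg)^{-1}$. Since $gpg=(geg)^2$, eliminating $e=g^{-1}p^2g^{-1}$ gives
\begin{equation}\label{eq:T25}
\pi_1(M')=\la g,p\mid (gp)^2=p^5\ra .
\end{equation}
Thus $K'$ is a torus knot of type $(2,5)$.

\subsection{Defining polynomials}
We use the same letters for group elements and their images under a representation $\rho$ of $\pi_1(M)$. Let $z=m+m^{-1}$ be the trace of a meridian, and put
\begin{gather*}
\theta=\tr e=\tr ad^{-1},\qquad\eta=\tr g,\qquad y=\tr p,\qquad u=2-\tr c,\\
s=\tr ab-1,\qquad t=\tr db-1,\qquad v=2-\theta,\qquad h=3-z^2.
\end{gather*}

We first consider $E_2$. By~\eqref{eq:CH} we have $p=\eta(ze-g^{-1})-e^2$. Therefore
\begin{equation}\label{eq:y}
y=z\eta\theta-\theta^2-\eta^2+2,\qquad\tr gp=\eta(z^2-1)-z\theta .
\end{equation}
The equality $z=\tr d_0=\eta y-\tr gp$ becomes
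\[F:=\eta(y+1-z^2)+z(\theta-1)=0.\]
Next, $(geg)^{-1}=zg^{-1}-e$ has trace $z\eta-\theta$, and $\tr pe=\theta y-(z\eta-\theta)$. Expanding $\tr c=\tr\big((yp-1)(zg^{-1}-e)\big)$ gives
\begin{equation}\label{eq:u}
u=2-z^2y+\theta y^2-(y-1)(z\eta-\theta).
\end{equation}
We regard $y$, $u$ and $F$ as polynomials in $(z,\theta,\eta)$.

We now consider $E_3$. Since $\tr a=\tr b=\tr d$, \eqref{eq:CH} gives $aba-bab=s(a-b)$, and likewise for $d$. Hence
\begin{equation}\label{eq:w}
w_a-b=s(a-b)(ab)^{-1}=s(a-aba^{-1}),\qquad w_d-b=t(d-dbd^{-1}).
\end{equation}
Taking determinants, we get
\begin{equation}\label{eq:st}
u=s^2(s+h)=t^2(t+h).
\end{equation}
Moreover $(s+1)ab-1=(ab)^2=wab^2$, and similarly $(t+1)db-1=wdb^2$. Subtracting and then taking determinants, we get
\begin{gather}
(s+1)a-(t+1)d=w(a-d)b,\label{eq:lin}\\
(s-t)^2+v(st+s+t)=0.\label{eq:v}
\end{gather}
Finally we define the polynomials
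\begin{align*}
D&=4h-(h+1)v=4(1+\theta)-z^2(2+\theta),\\
G&=(1+\theta)^3u-D\,(1+\theta-z^2)^2.
\end{align*}
We call $z$ \emph{admissible} if $z^2\notin\{0,2,3,4,9/2\}$. Note that $z_0$ is admissible.

\begin{lemma}\label{lem:Sigma}
\begin{enumerate}
\item If $z$ is admissible and $\rho$ is reducible on $\Sigma$, then $(\theta,u)$ is one of $(2,0)$, $(2,4-z^2)$, $(z^2-2,0)$. At these three pairs $G\neq0$.
\item For given $(z,\theta,\eta)$, only finitely many characters of $\pi_1(M)$ are irreducible on $\Sigma$.
\item Suppose that $(z,\theta,\eta)$ converges along a sequence in $X(M)$, that the limit of $z$ is admissible, and that the limit of $(\theta,u)$ is none of the pairs in~$(1)$. Then a subsequence converges to a point of $X(M)$ which is irreducible on $\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On an invariant line the meridians $a,d,ac,dc$ have eigenvalues $m^{\pm1}$. If $c$ has eigenvalue $1$, then $u=0$ and $\theta\in\{2,z^2-2\}$. Otherwise, since $m^4\ne1$, the eigenvalues of $a$ and $d$ agree and that of $c$ is $m^{\pm2}$. This gives $(2,4-z^2)$. The values of $G$ at the three pairs are $-4h^3$, $z^2(9-2z^2)^2$ and $(z^2-2)^2$.

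(2) The triple determines the character on $E_2$. By~\eqref{eq:st} and~\eqref{eq:Fricke}, it leaves finitely many possibilities for the character on $E_3$. If $\rho$ is irreducible on $\Sigma$, then $\rho(\pi_1(\Sigma))$ spans the algebra of $2\times2$ matrices. So the image of an element $x$ of $\pi_1(E_2)$ or $\pi_1(E_3)$ is determined by $\rho|_{\pi_1(\Sigma)}$ and the traces $\tr xx'$ with $x'\in\pi_1(\Sigma)$.

(3) The equations~\eqref{eq:st} and~\eqref{eq:Fricke} are monic, so the characters on $E_2$ and $E_3$ converge along a subsequence. The limit is irreducible on $\Sigma$ by the proof of~(1). After conjugation the restrictions to $\pi_1(\Sigma)$ converge, and then the representations converge by the proof of~(2).
\end{proof}

\begin{proposition}\label{prop:types}
An irreducible representation of $\pi_1(M)$ with admissible $z$ is of one of the following types.
\begin{itemize}
\item[(I)] $s\ne\pm t$ and $F=G=0$. In this case $\rho$ is irreducible on $\Sigma$.
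\item[(II)] $s=t=0$ and $c=1$. In this case $y^2=y+1$, $\eta=z/y$ and $\theta=(z^2-1)/y$.
\end{itemize}
\end{proposition}
\begin{proof}
Suppose $s\ne t$ and put $r=s+t$. Dividing the second equality of~\eqref{eq:st} by $s-t$ gives $st=r(r+h)$. Hence $(s-t)^2=-r(3r+4h)$ and $r\ne0$. Dividing~\eqref{eq:v} by $r$, we obtain
\begin{equation}\label{eq:r}
(1+\theta)r=-D,\qquad\text{so that}\qquad(1+\theta)(r+h)=z^2-1-\theta .
\end{equation}
Here $\theta\ne-1$ because $z\ne0$. The third root of $x^3+hx^2-u$ is $-(r+h)$, so $u=-r(r+h)^2$. Together with~\eqref{eq:r} this gives $G=0$. Irreducibility on $\Sigma$ follows from Lemma~\ref{lem:Sigma}~(1).

Suppose $s=t$. If $a=d$, then $e=1$, so $a=d_0=g$ and $c=a^{-2}$. Then $w=a^2b$ has trace $z$, which forces $\tr ab=2$. The image $\la a,b\ra$ of $\rho$ would be reducible. Thus $a\ne d$. By~\eqref{eq:lin}, $s+1$ is an eigenvalue of the map $x\mapsto wxb$ on matrices, so $s+1\in\{1,m^2,m^{-2}\}$.

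Assume $s+1=m^{\pm2}$. Then $v=0$ by~\eqref{eq:v}, so $a-d$ is a nonzero nilpotent matrix. We have $\tr((a-d)a)=-v=0$ and $\tr((a-d)b)=s-t=0$. Hence $a$ and $b$ preserve the kernel of $a-d$, and $m^{\pm2}=\tr ab\in\{2,z^2-2\}$. This is impossible since $z^2\ne9/2$.

Therefore $s=t=0$, and $c=1$ by~\eqref{eq:w}. The restriction to $E_2$ then factors through $\pi_1(M')$. In the abelianization of~\eqref{eq:T25} we have $p=a^2$, $g=a^3$ and $d=a^{-1}$. So if this restriction were abelian, we would have $z^2=\tr ab+\tr db=2$. It is thus non-abelian, and the central element $(gp)^2=p^5$ is sent to $\pm1$ while $gp,p\ne\pm1$. It follows that $\tr gp=0$ and $p^5=-1$. These give $y^2=y+1$ and $\eta y=z$, and the value of $\theta$ follows from~\eqref{eq:y}.
\end{proof}

\subsection{Representations of type (I)}
\begin{lemma}\label{lem:FG}
The projection of $\{F=G=0\}\subset\BC^3$ to the $z$-line is proper, so its fibers are finite. For generic $z$ we have $\frac{\partial(F,G)}{\partial(\theta,\eta)}\ne0$ at every point of the fiber.
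\end{lemma}
\begin{proof}
We can write $F=-\eta(\eta-m\theta)(\eta-m^{-1}\theta)+h\eta+z(\theta-1)$. Consider an unbounded sequence of solutions along which $z$ converges. After passing to a subsequence and choosing $m$ suitably, $\theta\to\infty$ and $\eta/\theta$ tends to $0$ or $m$. In the first case $y/\theta^2\to-1$ and $u/\theta^5\to1$. In the second case $F=0$ gives $y\to z^2-1-z/m=m^2$, and~\eqref{eq:u} gives $u/\theta\to m^2$. In both cases $u\to\infty$. But $G=0$ gives $u\to4-z^2$. This contradiction proves properness.

The set of $z$ for which the second claim fails is constructible, so it suffices to prove the claim for small $z\neq0$. At $z=0$ we have $F=\eta(3-\theta^2-\eta^2)$ and $G=(1+\theta)^3(u-4)$, where
\[u-4=\begin{cases}(\theta-2)(\theta^2+\theta-1)^2&\text{if }\eta=0,\\-\theta-2&\text{if }\theta^2+\eta^2=3.\end{cases}\]
At every common zero $\partial F/\partial\eta\ne0$. So we can solve $F=0$ locally for $\eta$ and regard $G$ as a function of $(\theta,z)$. By properness, it is enough to show that the multiple zeros of $G(\theta,0)$ split into simple zeros.

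The triple zeros are at $\theta=-1$, where $u$ takes a value $u_0\in\{1,3\}$. Substitute $1+\theta=z^2\zeta$. As $z\to0$,
\[z^{-6}G\to u_0\zeta^3-(4\zeta-1)(\zeta-1)^2=\zeta^3(u_0-2-x^3+3x),\qquad x=2-\zeta^{-1}.\]
The equations $x^3-3x=\pm1$ each have three distinct roots, none equal to $2$. So each triple zero splits into three simple zeros.

The double zeros are at $\theta^2+\theta=1$, $\eta=0$. By the symmetry $(z,\eta)\mapsto(-z,-\eta)$, near these points $G$ is a function of $\theta$ and $z^2$. Keep $\theta$ fixed and use $\theta^2=1-\theta$. We find successively
\begin{align*}
\eta&=(2-3\theta)z+O(z^3),& y&=1+\theta+(26\theta-16)z^2+O(z^4),\\
u&=4+(4\theta-4)z^2+O(z^4),& \frac{D(1+\theta-z^2)^2}{(1+\theta)^3}&=4-(9\theta+1)z^2+O(z^4).
\end{align*}
Thus $\partial G/\partial(z^2)=(1+\theta)^3(13\theta-3)\ne0$, and each double zero splits into two simple zeros.
\end{proof}

\begin{proposition}\label{prop:I}
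For generic $z$, every representation of type {\rm(I)} is $\mu$-regular.
\end{proposition}
\begin{proof}
By Poincar\'e duality $\dim H^1(M)\ge1$. So it suffices to show that a first order deformation with $\dot z=0$ is trivial. Since $s-t$ and $r$ are nonzero, the derivations of $F=G=0$, of $st=r(r+h)$ and of~\eqref{eq:r} remain valid over the dual numbers. Lemma~\ref{lem:FG} gives $\dot\theta=\dot\eta=0$. Then $\dot r=0$, and so $\dot s=\dot t=0$.

As $\rho$ is irreducible on $E_2$, we may assume after conjugation that $\dot e=\dot g=0$. Then $\dot a=\dot d=0$ and
\[\tr\dot b=\tr a\dot b=\tr b\dot b=\tr d\dot b=0.\]
By~\eqref{eq:w} we have $s\,a\dot ba^{-1}=t\,d\dot bd^{-1}$. Since $s^2\ne t^2$, this gives $\det\dot b=0$, so $\dot b$ is nilpotent. If $\dot b\ne0$, its kernel is invariant under $a,b,d$, contradicting irreducibility on $\Sigma$. Hence $\dot b=0$.
\end{proof}

\subsection{Representations of type (II)}
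The irreducible representations of a torus knot group with $z\ne\pm2$ are $\mu$-regular, and their torsion is a nonzero constant on each component; see~\cite[Section~6.2]{Dubois} and~\cite{TY}. For $M'$ there are two components, one for each root of $y^2=y+1$.

\begin{proposition}\label{prop:II}
Let $\rho'$ be a representation of $\pi_1(M')$ which is irreducible on $\Sigma$, with $z$ admissible and $D\neq0$. Its restriction to $E_2$ extends to exactly two representations $\rho$ of type {\rm(II)}, distinguished by
\begin{equation}\label{eq:dab}
\tr dab=\tfrac12\big(zv\pm\sqrt{vD}\big).
\end{equation}
Both are $\mu$-regular, and
\[\BT_{M,\mu}(\rho)=\pm\,vD\;\BT_{M',\mu}(\rho').\]
\end{proposition}

\begin{proof}
The pair $a,d$ is irreducible, so $v\ne0$. By~\eqref{eq:w}, the extensions correspond to the matrices $b\in\SL_2(\BC)$ with $\tr b=z$ and $\tr ab=\tr db=1$. For these traces~\eqref{eq:Fricke} reads
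\begin{equation}\label{eq:sumprod}
\tr dab+\tr adb=zv,\qquad\tr dab\cdot\tr adb=v(v-h).
\end{equation}
The discriminant is $vD\neq0$, which proves the first assertion.

\smallskip
\emph{Step 1: comparison of $E_3$ with $E_0$.} The group $\pi_1(E_0)$ is free on $a,d$. The forms $(d\tr_a,d\tr_d,d\theta)$ are coordinates on $H^1(E_0)=\fg^2/\fg$. The torsion $\tau(E_0)$ in the dual basis is the determinant of this coordinate map.

For $E_3$ we have $w=b$. Identify the space of $2$-cochains with the tangent space $V$ of $\SL_2(\BC)$ at $b$, so that $\delta=\dot w_a-\dot w_d$. Consider
\[\Psi=(\delta,d\tr_a,d\tr_b,d\theta)\colon\fg^3/\fg\to V\oplus\BC^3 .\]
The source contains $V$ as the space of variations of $b$ alone, with quotient $H^1(E_0)$. Let $V_0\subset V$ be the plane $\tr\dot b=0$. Since $\tr\circ\,\delta=d\tr_a-d\tr_d$, the map $\Psi$ sends $V_0$ to $V_0$ and induces $(d\tr_a-d\tr_d,d\tr_a,d\tr_b,d\theta)$ on the quotients. Hence
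\[\det\Psi=\pm\det(\delta|_{V_0})\,\tau(E_0).\]
Differentiating~\eqref{eq:w} at $s=t=0$, we find on $V_0$
\[\delta(\dot b)=\tr(a\dot b)N_a-\tr(d\dot b)N_d,\]
where $N_a=a-aba^{-1}=2a-z\,ab-b^{-1}$ and $N_d=2d-z\,db-b^{-1}$ lie in $V_0$. We compute
\begin{gather*}
\tr aN_a=\tr dN_d=-h,\\
\tr dN_a=2v-h-z\tr dab,\qquad\tr aN_d=2v-h-z\tr adb .
\end{gather*}
By~\eqref{eq:sumprod},
\[\det(\delta|_{V_0})=\tr(aN_d)\tr(dN_a)-h^2=(2v-h)^2-z^2v^2-h^2=-vD .\]
So $\Psi$ is an isomorphism. This means that $H^2(E_3)=0$ and that $(d\tr_a,d\tr_b,d\theta)$ are coordinates on $H^1(E_3)$. In the dual basis,
\begin{equation}\label{eq:ratio}
\tau(E_3)=\pm\det\Psi=\pm\,vD\;\tau(E_0).
\end{equation}

\smallskip
\emph{Step 2: gluing.} The differentials of the meridian traces of the two strings define maps $H^1(E_n)\to\BC^2$. Those of the four boundary curves define $H^1(\Sigma)\to\BC^4$. Denote the kernels by $H^1_0$. The strings of $U_0$ have meridians $a,d$, and those of $U_3$ have meridians $a,b$. So $H_0^1(E_0)$ and $H^1_0(E_3)$ are spanned by the third vectors of the bases above. For $E_3$ this vector is tangent to the family~\eqref{eq:dab} with $z$ fixed and $\theta$ varying, along which $c=1$. Hence the two vectors have the same image in $H^1(\Sigma)$.

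The map $H^1(\Sigma)\to\BC^4$ is onto, because its cokernel is $H^2(\Sigma,\partial\Sigma)\cong H^0(\Sigma)^*=0$. As $\dim H^1(\Sigma)=6$, we get $\dim H^1_0(\Sigma)=2$. Also $\dim H^1(E_2)=3$. Since $\rho'$ is $\mu$-regular, the map
\begin{equation}\label{eq:par}
H_0^1(E_2)\oplus H_0^1(E_n)\to H_0^1(\Sigma)
\end{equation}
is injective for $n=0$. By counting dimensions, it is an isomorphism and $H^1(E_2)\to\BC^2$ is onto. By the previous paragraph, \eqref{eq:par} has the same matrix for $n=3$ as for $n=0$.

Now consider the Mayer--Vietoris sequence
\[0\to H^1(M)\to H^1(E_2)\oplus H^1(E_3)\to H^1(\Sigma)\to H^2(M)\to0 .\]
Divide it by the isomorphism~\eqref{eq:par}. The middle map becomes the coboundary map $\BC^4\to\BC^4$ of a cycle, whose vertices are the four strings and whose edges are the four punctures. Its kernel and cokernel are one-dimensional. The kernel is identified with $\BC$ by $d\tr_\mu$, so $\rho$ is $\mu$-regular. By naturality with respect to the decomposition of $\partial M$ into four annuli, the map to the cokernel followed by $\ve_\mu$ is a signed sum of the four coordinates. Thus the quotient sequence has torsion $\pm1$.

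Choose bases of $H^1(E_2)$ and $H^1(\Sigma)$ consisting of a basis of $H^1_0$ and lifts of the standard bases of $\BC^2$ and $\BC^4$. The torsion of the Mayer--Vietoris sequence is then, up to sign, that of~\eqref{eq:par}. The same holds for $M'$. By the multiplicativity of torsion~\cite[Theorem~3.2]{Milnor},
\[\BT_{M,\mu}(\rho)/\BT_{M',\mu}(\rho')=\pm\,\tau(E_3)/\tau(E_0),\]
and~\eqref{eq:ratio} completes the proof.
\end{proof}

\subsection{The sum for $\gamma=\mu$}
\begin{lemma}\label{lem:dim}
For generic $z$ all points of $\tr_\mu^{-1}(z)$ are $\mu$-regular. Every component of $X(M)$ has dimension one.
\end{lemma}
\begin{proof}
For type (II) we have $\theta=(z^2-1)/y$, so $\theta\notin\{2,z^2-2\}$ and $D\ne0$ for generic $z$. The first claim now follows from Propositions~\ref{prop:types}, \ref{prop:I} and~\ref{prop:II}. In particular, a component on which $\tr_\mu$ is non-constant is a reduced curve.

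Now fix an arbitrary $z$. The pair $(\theta,\eta)$ lies on the curve $F=0$. By Lemma~\ref{lem:Sigma}~(2), the characters irreducible on $\Sigma$ form a set of dimension at most one. If $\rho$ is irreducible but reducible on $\Sigma$, then $\theta\in\{2,z^2-2\}$, which leaves finitely many values of $\eta$. The pair $(e,g)$ then varies in a set of dimension three. Given this pair, $\tr ab$ takes finitely many values by~\eqref{eq:st}. The meridian $a$ is not central, so $b$ lies in finitely many plane sections of the quadric $\SL_2(\BC)$, and these are curves. These representations therefore form a set of dimension at most four, and their characters a set of dimension at most one.

Hence no component has dimension greater than one. Finally, by Thurston's estimate~\cite[Proposition~3.2.1]{CS}, an irreducible character which is non-central on the boundary torus is not isolated.
\end{proof}

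\begin{proof}[Proof of Theorem~\ref{thm:knot}]
By Lemmas~\ref{lem:hyp} and~\ref{lem:dim}, only the pole remains to be found. Consider the characters of type (II) with $y=(1+\sqrt5)/2$. For them
\[u=0,\qquad v=\frac{2+\sqrt5-z^2}{y},\qquad D|_{z=z_0}=4(1-\sqrt5)\ne0 .\]
So $vD$ is a polynomial in $z$ with a simple zero at $z_0$. It is not a square, and hence the two families~\eqref{eq:dab} form a single irreducible curve $C\subset X(M)$. The torsion is a rational function on $C$, so the sign in Proposition~\ref{prop:II} is the same for both families. The contribution of $C$ to $S(z)$ is therefore
\[\pm\frac{2}{vD\;\BT_{M',\mu}},\]
where $\BT_{M',\mu}$ is a nonzero constant. It has a simple pole at $z_0$.

Let $Y$ be the smooth projective model of the union of the other components on which $\tr_\mu$ is non-constant. We show that $S_Y$ has no pole at $z_0$. Let $P\in Y$ satisfy $\tr_\mu(P)=z_0$. If the generic point of its component is of type (I), then $\theta$ and $\eta$ are finite at $P$ by Lemma~\ref{lem:FG}, and $G(P)=0$. Otherwise the generic point is of type (II) with $y=(1-\sqrt5)/2$. Then $\eta(P)$ is finite and $\theta(P)=-3-\sqrt5\notin\{2,z_0^2-2\}$. In both cases the value of $(\theta,u)$ at $P$ is none of the pairs in Lemma~\ref{lem:Sigma}~(1). By Lemma~\ref{lem:Sigma}~(3), $P$ lies over a point $\chi\in X(M)$ which is irreducible on $\Sigma$.

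The curve $C$ does not pass through $\chi$, because $z=z_0$ forces $(\theta,u)=(2,0)$ on $C$. By Proposition~\ref{prop:types} and Lemmas~\ref{lem:FG} and~\ref{lem:Sigma}~(2), only finitely many points of $\tr_\mu^{-1}(z_0)$ are irreducible on $\Sigma$. This is an open condition, so no component with constant $\tr_\mu$ passes through $\chi$ either. Thus all components through $\chi$ are reduced curves belonging to $Y$. Proposition~\ref{prop:res} shows that the right side of~\eqref{eq:push} vanishes for all $j\geq 0$. Hence $S_Y$ is holomorphic at $z_0$, and $S$ has a simple pole there.
\end{proof}

A rational function with a pole is neither zero nor a polynomial. This gives the following consequence.

\begin{corollary}\label{cor:false}
The exterior of $K$ with its meridian is a counterexample to~\cite[Conjecture~1.1]{GKY} and to the case $g=0$ of the integrality conjecture in~\cite[Section~3]{GKY}.
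\end{corollary}

\begin{thebibliography}{99}

\bibitem{Benard} L.~B\'enard, \emph{Reidemeister torsion form on character varieties}, arXiv:1612.06237.

\bibitem{Bowditch} B.~H.~Bowditch, \emph{Markoff triples and quasifuchsian groups}, Proc. London Math. Soc. \textbf{77} (1998), 697--736.

\bibitem{CS} M.~Culler and P.~B.~Shalen, \emph{Varieties of group representations and splittings of $3$-manifolds}, Ann. of Math. \textbf{117} (1983), 109--146.

\bibitem{Dubois} J.~Dubois, \emph{Non abelian twisted Reidemeister torsion for fibered knots}, Canad. Math. Bull. \textbf{49} (2006), 55--71.

\bibitem{FH} W.~Floyd and A.~Hatcher, \emph{Incompressible surfaces in punctured-torus bundles}, Topology Appl. \textbf{13} (1982), 263--282.

\bibitem{FG} D.~Futer and F.~Gu\'eritaud, \emph{Angled decompositions of arborescent link complements}, Proc. London Math. Soc. \textbf{98} (2009), 325--364.

\bibitem{GKY} D.~Gang, S.~Kim and S.~Yoon, \emph{Adjoint Reidemeister torsions from wrapped M5-branes}, Adv. Theor. Math. Phys. \textbf{25} (2021), 1819--1845.

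\bibitem{Goldman} W.~M.~Goldman, \emph{Trace coordinates on Fricke spaces of some simple hyperbolic surfaces}, Handbook of Teichm\"uller theory, Vol.~II, Eur. Math. Soc., 2009, 611--684.

\bibitem{GH} P.~Griffiths and J.~Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem{Marche} J.~March\'e, \emph{Character varieties in $\SL_2$ and Kauffman skein algebras}, arXiv:1510.09107.

\bibitem{Milnor} J.~Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. \textbf{72} (1966), 358--426.

\bibitem{Porti} J.~Porti, \emph{Torsion de Reidemeister pour les vari\'et\'es hyperboliques}, Mem. Amer. Math. Soc. \textbf{128} (1997), no.~612.

\bibitem{PY} J.~Porti and S.~Yoon, \emph{The adjoint Reidemeister torsion for the connected sum of knots}, Quantum Topol. \textbf{14} (2023), 407--428.

\bibitem{TTY} R.~Tange, Y.~Terashima and Y.~Yamaguchi, \emph{Integrality of genus-$g$ indices with adjoint Reidemeister torsions of twist knots}, arXiv:2606.27006.

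\bibitem{TeY} Y.~Terashima and Y.~Yamaguchi, \emph{Gang-Kim-Yoon integrality conjectures on adjoint Reidemeister torsions for torus knots}, arXiv:2605.19460.

\bibitem{Tillmann} S.~Tillmann, \emph{Character varieties of mutative $3$-manifolds}, Algebr. Geom. Topol. \textbf{4} (2004), 133--149.

\bibitem{TY} A.~T.~Tran and Y.~Yamaguchi, \emph{Adjoint Reidemeister torsions of once-punctured torus bundles}, arXiv:2109.07058.

\bibitem{Yoon} S.~Yoon, \emph{A vanishing identity on adjoint Reidemeister torsions of twist knots}, arXiv:2002.12576.

\bibitem{Yoon2} S.~Yoon, \emph{Adjoint Reidemeister torsions of two-bridge knots}, Proc. Amer. Math. Soc. \textbf{150} (2022), 4543--4556.

\end{thebibliography}
\end{document}
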